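\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cent}{\operatorname{C}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
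\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\ga=\gamma
\let\la=\lambda
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Subnormalisers and unipotent characters]{A simpler proof of the
 subnormaliser conjecture for unipotent characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle has shown that the unipotent characters of a finite group of Lie type
with abelian Sylow $\ell$-subgroups satisfy a strong form of the subnormaliser
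conjecture. We give a simpler proof. The bijection is built for all types at
once from an extension property of relative Weyl groups. That it respects
blocks and $\ell$-parts of degrees is a formal consequence of its effect on
character values, and its $\ell$-adic character fields are controlled by the
simple factors of the subnormaliser.
\end{abstract}


\maketitle

\section{Introduction}   \label{sec:intro}

Let $G$ be a finite group, $\ell$ a prime and $x\in G$ an $\ell$-element. Those
$g\in G$ for which $\langle x\rangle$ is subnormal in $\langle x,g\rangle$
generate the \emph{subnormaliser} $\Sub_G(x)$. If $x$ lies in an abelian Sylow
$\ell$-subgroup $P$, then by \cite[Prop.~2.11]{Ma25}
$$\Sub_G(x)=\langle\cent_G(x),\norm_G(P)\rangle.$$
Moret\'o and Rizo expect this subgroup to govern the set $\Irr^x(G)$ of
irreducible characters that are non-zero at $x$ (see \cite{Mo26}).

\begin{conjA}   \label{conj}
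 There is a bijection $f:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ with
 $\chi(1)_\ell=f(\chi)(1)_\ell$ and $\QQ(\chi(x))=\QQ(f(\chi)(x))$ for all
 $\chi$.
\end{conjA}

For groups of Lie type in non-defining characteristic, Malle and Schaeffer Fry
\cite{MS25} settled the case that $x$ lies in a unique Sylow $\ell$-subgroup.
Malle \cite{Ma26b} then dealt with arbitrary $x$, for the set $\Uch(G)$ of
unipotent characters and abelian Sylow subgroups. Our purpose is to simplify
the proof of his theorem.

\begin{thmA}[Malle]   \label{thm:main}
 Let $\bG$ be a simple algebraic group with a Steinberg map $F$, and suppose
 that $G=\bG^F$ has abelian Sylow $\ell$-subgroups. Let $x\in G$ be an
 $\ell$-element and $H=\Sub_G(x)$. There is a bijection
 $$f:\Uch^x(G)\to\Uch^x(H),$$
 depending on $H$ but not on $x$, such that for all $\chi\in\Uch^x(G)$ we have
 $\chi(1)_\ell=f(\chi)(1)_\ell$ and
 \begin{enumerate}[\rm(1)]
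  \item $f(\chi)(xy)=\pm\chi(xy)$ for all $\ell'$-elements $y\in\cent_G(x)$,
   with a sign independent of $y$;
  \item the $\ell$-block of $f(\chi)$ induces that of $\chi$, and two
   characters lie in the same block if and only if their images do; and
  \item $\QQ_\ell(\chi)=\QQ_\ell(f(\chi))$.
 \end{enumerate}
\end{thmA}

Apart from the cases collected in Section~\ref{subsec:rest}, $H$ is the group
of rational points of a possibly disconnected reductive group, the
\emph{generic subnormaliser} of \cite{Ma26a}. Then $\Uch(H)$ consists of the
irreducible characters above unipotent characters of the identity component,
and $f$ is attached to this reductive group.
\smallskip

We keep the frame of \cite{Ma26b}. The Clifford theory of $H$ over its
connected part is matched with that of relative Weyl groups, and characters are
evaluated by the Curtis--Schewe formula, as already in \cite{MS25}. In
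\cite{Ma26b} the extension of characters, the matching and the character fields
each require a pass through the list of subnormalisers, while blocks and
degrees need further results on groups of Lie type. We use three observations
instead.

First, the twist given by $F$ is central in the extended relative Weyl group of
a simple factor, and modulo this element only a section of $\fS_3$ acts. So
characters extend, and $f$ is obtained without distinguishing types
(Proposition~\ref{prop:ext} and Theorem~\ref{thm:bij}). Secondly, in \emph{any}
finite group with abelian Sylow $\ell$-subgroups, (1) implies both (2) and the
assertion on degrees (Lemma~\ref{lem:blocks}). In particular no block theory of
disconnected groups, as in \cite{Ma26b} or \cite{RS26}, is needed. Thirdly,
relative Weyl groups are reflection groups over $\QQ_\ell$, and this reduces
(3) on the side of $H$ to its simple factors (Proposition~\ref{prop:rat}).

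No result of \cite{Ma26b} is used. Like that paper, we rely on the
determination of subnormalisers in \cite{Ma26a}, which gives $\Uch(H)$ its
meaning. The proof of (3) also reads off from it which simple factors occur.

\section{Clifford theory for generic subnormalisers}   \label{sec:cliff}

\subsection{The setting}   \label{subsec:setting}

In this section $\bG$ is connected reductive, $F$ is a Frobenius map defining
an $\FF_q$-structure, and $d\ge1$. For an $F$-stable subgroup $\bM$ we write
$M=\bM^F$. A \emph{pair} is a unipotent $d$-cuspidal pair $(\bL,\la)$, and
$W_M=\norm_M(\bL,\la)/L$ is its relative Weyl group in $\bM$. Our main tool is
$d$-Harish-Chandra theory \cite[Thm~3.2]{BMM93}, with the equivariance proved
in \cite[Thm~3.4]{CS13}.

\begin{thm}[Brou\'e--Malle--Michel, Cabanes--Sp\"ath]   \label{thm:HC}
 For $\bM$ connected reductive, the series $\cE(M,(\bL,\la))$, one for each
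 $M$-class of pairs, partition $\Uch(M)$. There are bijective isometries
 $I^M:\ZZ\Irr(W_M)\to\ZZ\cE(M,(\bL,\la))$ with
 $$R_\bC^\bM\circ I^C=I^M\circ\Ind_{W_C}^{W_M}$$
 for all $d$-split Levi subgroups $\bL\le\bC\le\bM$. They are equivariant under
 the automorphisms of $\bM$ that commute with $F$ and stabilise $(\bL,\la)$.
\end{thm}

As in \cite{Ma26b}, the map $I^C$ is attached to $\bC$ itself, whatever the
ambient group; see also Remark~\ref{rem:choice}.

Fix a Sylow $d$-torus $\bT_d$ of $\bG$. Let $\bS$ be any $F$-stable connected
reductive subgroup that contains $\cent_\bG(\bT_d)$ and is normalised by
$\norm_G(\bT_d)$, and put
$$H:=S\,\norm_G(\bT_d).$$
A $d$-split Levi subgroup of $\bG$ contained in $\bS$ is $d$-split in $\bS$ as
well.

\begin{lem}   \label{lem:fusion}
 Let $\bL$ be a $d$-split Levi subgroup of $\bG$ and $g\in G$. If both $\bL$
 and $\bL^g$ lie in $\bS$, then $g\in H$.
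\end{lem}

\begin{proof}
The group $\bL$ contains a Sylow $d$-torus $\bT$ of $\bG$. Both $\bT$ and
$\bT^g$ are Sylow $d$-tori of $\bS$, so are $S$-conjugate to $\bT_d$. Hence
$g\in S\,\norm_G(\bT_d)\,S=H$.
\end{proof}

\subsection{Extending characters}

Let $(\bL,\la)$ be a pair of $\bG$ with $\bL\le\bS$, and write $W=W_G$. By
Lemma~\ref{lem:fusion} we have $\norm_G(\bL,\la)\le H$, so $W_S\unlhd W$.

\begin{prop}   \label{prop:ext}
 Every $\ga\in\Uch(S)$ extends to its inertia group $H_\ga$, and every
 $\psi\in\Irr(W_S)$ extends to its inertia group $W_\psi$.
\end{prop}

\begin{proof}
Write the adjoint group of $\bS$ as $\bK_1\times\cdots\times\bK_r$, where each
$\bK_i$ is the product of an $F$-orbit of simple components. Accordingly
$\ga=\ga_1\cdots\ga_r$ with $\ga_i\in\Uch(K_i)$, the pair has components
$(\bL_i,\la_i)$ with relative Weyl groups $W_i$ in $\bK_i$, and
$W_S=W_1\times\cdots\times W_r$, $\psi=\psi_1\cdots\psi_r$.

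We begin with a standard reduction. Suppose that $\ga_i$, viewed as a character
of $S$, extends to the stabiliser of $\bK_i$ in $H_\ga$. Tensor induction of
the extension gives a character of $H_\ga$ whose restriction to $S$ is the
product of the $\ga_j$ over the orbit of $i$. The product over all orbits
extends $\ga$. The same applies to $\psi$. So it suffices to consider one
factor $\bK=\bK_i$.

The stabiliser of $\bK$ in $H$ acts on it through
$\Aut(\bK)^F=K\rtimes\Gamma$, where $\Gamma$ is the group of diagram
automorphisms commuting with $F$. Now $K$ is a group of Lie type of adjoint
type, on which $\Gamma$ acts by graph and field automorphisms. So $\ga_i$
extends to its inertia group in $K\rtimes\Gamma$ by the theorem of Lusztig and
Malle (\cite[Thm~2.4]{Ma08}; see \cite[Thm~2.3]{Sp23} for this form).

The stabiliser of $\bK$ in $W$ maps to
$Y:=\norm_{K\rtimes\Gamma}(\bL_i,\la_i)/L_i$, and $Y/W_i$ embeds in $\Gamma$.
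Let $\pi\in\Gamma$ be the diagram automorphism induced by $F$. It is central in
$\Gamma$ and transitive on the simple components of $\bK$, so
$\Gamma/\langle\pi\rangle$ is a section of $\fS_3$. We claim that $\pi$ lifts
to a central element of $Y$.

Let $\bT$ be a maximally split torus of $\bL_i$ and $\Phi$ the root system of
$\bK$ with respect to $\bT$. Then $F$ induces an automorphism $\phi$ of $\Phi$
lying over $\pi$, and $F$ acts on $\norm_{\Aut(\bK)}(\bT)/\bT=\Aut(\Phi)$ by
conjugation with $\phi$. Thus $\phi$ is $F$-stable, and by the Lang--Steinberg
theorem it is induced by some $z\in K\rtimes\Gamma$ normalising $\bT$. This $z$
normalises $\bL_i$ and acts on its Dynkin diagram as $F$ does. It therefore
induces field automorphisms on the simple factors of $L_i$, and so fixes
$\la_i$ \cite[Thm~2.5]{Ma08}. On $\norm_{\Aut(\bK)}(\bL_i)/\bL_i$, which is a
section of $\Aut(\Phi)$, the actions of $z$ and $F$ agree. Since $Y$ consists
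of $F$-fixed points of this group, $z$ is central in $Y$, as claimed.

Hence $\psi_i$ extends to $W_i\langle z\rangle$, and any such extension is
invariant under $Y_{\psi_i}$. The quotient $Y_{\psi_i}/W_i\langle z\rangle$ is
a section of $\fS_3$, so has cyclic Sylow subgroups. Thus $\psi_i$ extends to
$Y_{\psi_i}$ by \cite[Cor.~11.22 and~11.31]{Is76}.
\end{proof}

\subsection{Matching Lusztig restrictions}

Let $\cU(G)$ be the union of the series $\cE(G,(\bL,\la))$ over all pairs of
$\bG$ with $\bL\le\bS$. Let $\cU(H)$ be the set of irreducible characters of
$H$ above the series $\cE(S,(\bL,\la))$ of these same pairs.

\begin{thm}   \label{thm:bij}
 There are a bijection $f:\cU(G)\to\cU(H)$ and signs $\eps_\chi$ such that
 $$\tw*R_\bC^\bG(\chi)=\eps_\chi\,\tw*R_\bC^\bS\big(f(\chi)|_S\big)$$
 for all $\chi\in\cU(G)$ and all $d$-split Levi subgroups $\bC$ of $\bG$
 contained in $\bS$.
\end{thm}

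\begin{proof}
By Lemma~\ref{lem:fusion}, pairs in $\bS$ that are conjugate in $G$ are
conjugate in $H$. So $\cU(G)$ and $\cU(H)$ are partitioned by the same classes
of pairs, and we may fix $(\bL,\la)$. The stabiliser of $\cE(S,(\bL,\la))$ in
$H$ is $S\,\norm_G(\bL,\la)$, and its quotient by $S$ is $W/W_S$.

For $\psi\in\Irr(W_S)$ write $I^S(\psi)=\eps_\psi\ga$ with $\ga$ irreducible.
As $I^S$ is equivariant, $A_\psi:=W_\psi/W_S$ is identified with $H_\ga/S$. Let
$\psi$ run over representatives of the $W$-orbits, and choose extensions
$\tilde\psi$ and $\tilde\ga$ by Proposition~\ref{prop:ext}. By the theorems of
Clifford and Gallagher,
\begin{equation}   \label{eq:J}
 J:\ \Ind_{W_\psi}^W(\tilde\psi\beta)\longmapsto
 \eps_\psi\Ind_{H_\ga}^H(\tilde\ga\beta),\qquad\beta\in\Irr(A_\psi),
\end{equation}
is a signed bijection from $\Irr(W)$ to the irreducible characters of $H$ above
$\cE(S,(\bL,\la))$. For $\vhi=\Ind_{W_\psi}^W(\tilde\psi\beta)$ and
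$\psi'\in\Irr(W_S)$ we have
\begin{equation}   \label{eq:res}
 \big\langle J(\vhi)|_S,I^S(\psi')\big\rangle
 =\big\langle\vhi|_{W_S},\psi'\big\rangle,
\end{equation}
both sides being $\beta(1)$ if $\psi'$ is conjugate to $\psi$, and $0$
otherwise. Let $f$ send the character $\pm I^G(\vhi)$ to the character
$\pm J(\vhi)$.

Lusztig restriction preserves unipotence, so by adjunction it remains to show
that
$$\big\langle I^G(\vhi),R_\bC^\bG(\mu)\big\rangle
 =\big\langle J(\vhi)|_S,R_\bC^\bS(\mu)\big\rangle
 \qquad\text{for all }\mu\in\Uch(C).$$
Both sides vanish unless the pair below $\mu$ is $G$-conjugate to $(\bL,\la)$.
In that case it is $H$-conjugate to it, and neither side changes if we
conjugate $(\bC,\mu)$ by an element of $H$. So we may assume that $\bL\le\bC$
and replace $\mu$ by $I^C(\eta)$ with $\eta\in\Irr(W_C)$. By
Theorem~\ref{thm:HC} and (\ref{eq:res}) the two sides are then
$\langle\vhi,\Ind_{W_C}^W\eta\rangle$ and
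$\langle\vhi|_{W_S},\Ind_{W_C}^{W_S}\eta\rangle$, which are equal.
\end{proof}

\section{Proof of the main theorem}   \label{sec:proof}

Let $\bG$, $\ell$, $x$ and $H$ be as in Theorem~\ref{thm:main}. We may suppose
that $x\ne1$; let $P$ be a Sylow $\ell$-subgroup containing it. Until
Section~\ref{subsec:rest} we assume that $F$ is a Frobenius map over $\FF_q$,
that $\ell\nmid q$, and that $(G,H)\ne(G_2(4),J_2)$. Let $d$ be the order of
$q$ modulo $\ell$.

We quote the following from \cite[Prop.~2.1, Thm~3.2 and~\S4]{Ma26a}. The prime
$\ell$ is odd, and $P$ lies in a Sylow $d$-torus $\bT_d$ with
$\norm_G(P)=\norm_G(\bT_d)$. The group $\bC:=\cent_\bG^\circ(x)$ is a $d$-split
Levi subgroup with $C=\cent_G(x)$. The conjugates of $\bC$ under
$\norm_G(\bT_d)$ generate a connected reductive group $\bS$, and
$H=S\,\norm_G(\bT_d)$. (There $\bG$ is simply connected. For another isogeny
type one takes images and multiplies both sides by a maximal torus of
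$\cent_G(\bT_d)$.) We are thus in the setting of Section~\ref{sec:cliff}. Let
$f$ be the map of Theorem~\ref{thm:bij}, taken to be the identity if $\bS=\bG$.
Its definition does not involve $x$.

\subsection{Character values}

The Curtis--Schewe formula \cite[Cor.~3.3.13]{GM20} states that a class
function $\chi$ of $G$ agrees with $\tw*R_\bC^\bG(\chi)$ at every $g\in C$
whose semisimple part has its connected centraliser inside $\bC$. This applies
to $g=xy$ for any $\ell'$-element $y\in C$, in $\bG$ as well as in $\bS$. So
Theorem~\ref{thm:bij} gives
$$\chi(xy)=\eps_\chi f(\chi)(xy)\qquad\text{for all }\chi\in\cU(G).$$
By the same formula, a unipotent character of $G$ or of $S$ that is non-zero at
$x$ has non-zero Lusztig restriction to $\bC$, so lies in the series of a pair
of $\bC$. Hence $\Uch^x(G)\subseteq\cU(G)$ and $\Uch^x(H)\subseteq\cU(H)$.
Therefore $f$ restricts to a bijection $\Uch^x(G)\to\Uch^x(H)$ satisfying~(1).

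\begin{rem}   \label{rem:choice}
 In \cite{BMM93} the isometries are stated for one ambient group and its Levi
 subgroups at a time. Independent choices for $\bG$ and for $\bS\ne\bG$ can be
 made to agree on the conjugates of $\bC$ as follows. Both send the regular
 character of $W_C$ to $R_\bL^\bC(\la)$, so they differ, $W$-equivariantly, by
 a permutation of $\Irr(W_C)$. By \cite{Ma26a}, $W_C$ is cyclic, $G_4$ or a
 product of symmetric groups, and its reflecting hyperplanes are conjugate
 under $W$. In rank at least two the irreducible characters of these groups are
 determined by their restrictions to proper parabolic subgroups, so only rank
 one matters. There any permutation is induced by a relabelling of $\Irr(W)$.
 If the reflections have order at most~$3$, use linear characters of $W$ and
 complex conjugation. Otherwise $W$ is imprimitive, and one permutes the
 components of the multipartitions labelling its characters.
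\end{rem}

\subsection{Blocks and degrees}

Part (2) and the assertion on degrees follow from (1) and the next lemma. Its
proof ends with a count that is familiar from Brauer's theory of major
subsections.

\begin{lem}   \label{lem:blocks}
 Let $G$ be any finite group with an abelian Sylow $\ell$-subgroup $P$, let
 $x\in P$, and let $H\le G$ contain $C:=\cent_G(x)$ and $\norm_G(P)$. Let
 $\chi\in\Irr^x(G)$, $\xi\in\Irr(H)$ and $\eps=\pm1$ satisfy
 $\chi(xy)=\eps\,\xi(xy)$ for all $\ell'$-elements $y\in C$. Then the block of
 $\xi$ induces that of $\chi$, and $\chi(1)_\ell=\xi(1)_\ell$. If $\chi',\xi'$
 also satisfy the hypothesis, then $\chi,\chi'$ lie in the same block if and
 only if $\xi,\xi'$ do.
\end{lem}

\begin{proof}
The generalised decomposition numbers of $\chi$ and $\eps\xi$ at $x$ agree and
are not all zero. By Brauer's second main theorem there is a block $e$ of $C$
with $\chi$ in $e^G$ and $\xi$ in $e^H$. Let $(D,b)$ be a maximal Brauer pair
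of $e$ with $D\le P$. Then $x\in D$ and $P\le\cent_G(D)\le C$. In particular
$|\norm_G(D):\cent_G(D)|$ is prime to $\ell$. By the extended first main
theorem, $(D,b)$ is also a maximal Brauer pair of $e^G$ and of $e^H$. If
$D^g\le P$ for some $g\in G$, then $P$ and $P^{g^{-1}}$ are Sylow subgroups of
$\cent_G(D)$, whence $g\in\cent_G(D)\norm_G(P)\subseteq H$. So two Brauer pairs
arising in this way are conjugate in $G$ exactly when they are conjugate in
$H$. This proves the assertions on blocks.

Now regard $e$ as a block idempotent over a sufficiently large $\ell$-adic
ring, and put $u=\Tr_C^G(xe)$. Modulo the maximal ideal, the central character
$\omega_\chi$ equals $\omega_b\circ\Br_D$. The Mackey formula gives
$$\Br_D(u)=\sum_{Cg:\ D\le C^g}x^g\Br_D(e^g).$$
A summand is zero unless $D$ is a defect group of $e^g$. In that case
$x^g\in D$, and $\omega_b$ maps the summand to $1$ if $b$ induces $e^g$, and to
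$0$ if not. The maximal Brauer pairs of $e$ are conjugate in $C$, so the value
$1$ occurs precisely for $g\in C\,\norm_G(D,b)$. Hence
$$|G:C|\,\frac{\chi(xe)}{\chi(1)}=\omega_\chi(u)
 \equiv|\norm_G(D,b):\norm_C(D,b)|\not\equiv0.$$
Thus $\chi(1)$ and $\chi(xe)$ have the same valuation. So do $\xi(1)$ and
$\xi(xe)$, by the same argument in $H$. Finally $\chi(xe)=\eps\,\xi(xe)$, as
$e$ is supported on $\ell'$-elements.
\end{proof}

\subsection{Character fields}   \label{subsec:rat}

Call a character \emph{$\QQ_\ell$-rational} if its values lie in $\QQ_\ell$.
Note that $\QQ_\ell$ contains the $d$th roots of unity, and contains
$\sqrt{\pm q}$ if $\pm q$ has odd order modulo $\ell$. We need three known
facts on a unipotent character $\ga$ of a group $K$ of simple type.
\begin{enumerate}[\rm(R1)]
 \item $\ga$ is rational in classical types and in $\tw3D_4$. Its values lie in
  $\QQ(\zeta_3)$ in type $E_6$, and in general in one of $\QQ(\zeta_3)$,
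  $\QQ(\zeta_4)$, $\QQ(\zeta_5)$, $\QQ(\sqrt{\pm q})$
  \cite[Prop.~4.5.5]{GM20}.
 \item If $\ga$ is fixed by a graph automorphism $\tau$ commuting with $F$,
  then it has an extension to $K\langle\tau\rangle$ with values in $\QQ$ in
  type $D_m$, $m\ge3$, and in $\QQ(\ga,\sqrt{\eps q})$ if $K$ is
  $A_m(\eps q)$ or $E_6(\eps q)$; see \cite{DM24}, especially Theorem~3.
 \item If $K=D_m(q^2)$ and $\tau$ is the field automorphism of order~$2$, then
  $\ga$ has an extension to $K\langle\tau\rangle$ with values in
  $\QQ_\ell(\sqrt{-1})$. This is \cite[Thm~7.6]{RSST}, the Frobenius eigenvalue
  of $\ga$ being $\pm1$.
\end{enumerate}
Part (3) is trivial if $\bS=\bG$, and otherwise follows from:

\begin{prop}   \label{prop:rat}
 If $\bS\ne\bG$, then $\chi$ and $f(\chi)$ are $\QQ_\ell$-rational for all
 $\chi\in\Uch^x(G)$.
\end{prop}

\begin{proof}
Compare the fields in (R1) with the degrees in \cite[\S13.9]{Ca85}. A unipotent
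character that is not $\QQ_\ell$-rational has degree divisible by $\ell$, and
it has defect zero, so vanishes at $x$, unless $\bG$ has type $E_7$ or $E_8$
and $d\le2$. In the latter case $\bS\ne\bG$ forces $\bS=\bC$ to be a torus.
Then $f(\chi)$ is a character of the $\ell'$-group $H/S$, so $\chi(1)$ is prime
to $\ell$. Thus $\chi$ is $\QQ_\ell$-rational.

By (\ref{eq:J}), $f(\chi)$ is induced from $\tilde\ga\beta$. The groups $W$ and
$W_S$ are reflection groups over $\QQ_\ell$, so all their characters are
$\QQ_\ell$-rational by the theorem of Benard and Bessis \cite{Be97}. By
uniqueness in the Clifford correspondence, so is every $\tilde\psi\beta$, and
in particular $\tilde\psi$. By Gallagher's theorem so is $\beta$.

It remains to choose $\tilde\ga$ to be $\QQ_\ell$-rational. The values of a
tensor induced character are products of values of the original one. So it
suffices to do this for each factor $K=K_i$ in the proof of
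Proposition~\ref{prop:ext}. Either $K$ is classical and its stabiliser in $H$
induces no diagram automorphism, in which case (R1) applies, or $K$ is one of
\begin{enumerate}[\rm(a)]
 \item $A_1(q^k)$ for some $k\ge1$;
 \item $D_m(q)$ or $\tw2D_m(q)$ with $m\ge3$, or $\tw3D_4(q)$;
 \item $A_m(\eps q)$ or $E_6(\eps q)$, where $\eps q$ has odd order modulo
  $\ell$, equal to $3$ for $E_6$;
 \item $D_m(q^2)$ with $m\ge4$ and $4|d$.
\end{enumerate}
Indeed, for classical $G$, by \cite[\S4]{Ma26a} diagram automorphisms are
induced only by full orthogonal groups over $\FF_q$, except in the subgroups
$\GL_n(q).2$ ($d$ odd), $\GU_n(q).2$ ($d\equiv2\bmod4$) and $\GO_n^+(q^2).2$
($4|d$) of $\SO_{2n}^+(q)$. For exceptional $G$ see \cite[Tab.~2]{Ma26a} if
$\bS\ne\cent_\bG(\bT_d)$. The factors of $\cent_\bG(\bT_d)$ itself have type
$A_1$, except for $A_2(q)$ when $d=5,9$ and $\tw2A_2(q)$ when $d=10,18$
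\cite[Tab.~1]{BMM93}.

In case (a), $\ga_i$ is trivial, or is the permutation character on Borel
subgroups minus the trivial one, so extends rationally. In the other cases
$\Gamma_{\ga_i}$ is generated by one graph automorphism, or by involutions as
in (R2) and (R3). For each generator $\tau$, (R1)--(R3) provide a
$\QQ_\ell$-rational extension to $K\langle\tau\rangle$. If $\tau$ is an
involution, then both extensions are $\QQ_\ell$-rational. So when
$\Gamma_{\ga_i}$ is generated by such involutions, a Galois automorphism over
$\QQ_\ell$ multiplies an extension to $K\rtimes\Gamma_{\ga_i}$ by a linear
character that is trivial on all generators, and hence fixes it.
\end{proof}

\subsection{The remaining groups}   \label{subsec:rest}

In the cases set aside so far it suffices, by Lemma~\ref{lem:blocks}, to obtain
(1) and (3). We postpone $\tw2B_2(2)$ and $\tw2G_2(3)$ at $\ell=2$, and
$\tw2F_4(2)$ at $\ell=5$, to the end.

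If $\ell$ is the defining characteristic, then $\bG$ has type $A_1$, $H$ is a
Borel subgroup and $\Uch^x(G)=\{1_G\}$. With the convention $\Uch(H)=\{1_H\}$
of \cite{Ma26b} there is nothing to prove.

Let $G$ be a Suzuki or Ree group with $H\ne G$. In $\tw2B_2(q^2)$ and
$\tw2G_2(q^2)$ non-trivial semisimple elements of odd order are regular, and
involution centralisers in $\tw2G_2(q^2)$ are maximal for $q^2>3$. Together
with the maximal subgroups of $\tw2F_4(q^2)$ \cite{Ma91}, this leaves two
possibilities. Either $\bS=\bC$ is a torus and $H$ is its normaliser, or
$$G=\tw2F_4(q^2),\quad\ell\,|\,(q^2-1),\quad
  C=C_{q^2-1}\times\SL_2(q^2),\quad H=S.2=\Sp_4(q^2).2.$$
Theorem~\ref{thm:HC}, without its last sentence, also holds for such $F$
\cite[\S4.6]{GM20}. Only the pair $(\bT,1)$ occurs, with $\bT$ the torus
containing $P$, and its series consists of characters of $\ell'$-degree. They
are $\QQ_\ell$-rational, by the same comparison of tables as above.
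Equivariance and extension are trivial if $\bS$ is a torus. For $\Sp_4(q^2)$,
the map $I^S$ parametrises the principal series and is determined by
multiplicities in parabolic permutation characters. So it is equivariant, and
extensions exist since $|H:S|=2$. Thus $f$ exists and satisfies~(1). In the
first case $f(\chi)$ is a character of $W$, so is $\QQ_\ell$-rational. In the
second it is a constituent of $\Ind_B^H(1)$, with $B$ a Borel subgroup of $S$.
As $q^2\equiv1\pmod\ell$, the Hecke algebra of this permutation module over
$\ZZ_\ell$ reduces to the split semisimple algebra $\FF_\ell W$. So it is split
over $\QQ_\ell$, which gives~(3).

In the last four cases $H$ is not a generic subnormaliser, and the definition
of $\Uch(H)$ does not apply. We give an injection $f:\Uch^x(G)\to\Irr^x(H)$,
whose image plays the role of $\Uch^x(H)$.
\begin{itemize}
 \item $G=G_2(4)$, $\ell=5$, $H=J_2$, $C=C_5\times\SL_2(4)$. By
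  Theorem~\ref{thm:HC}, as functions of $y$ the six characters in $\Uch^x(G)$,
  all rational, give each of $1$, $\St$ and $\St-1$ twice, up to sign. So do
  the rational characters of $J_2$ of degrees $1,126$; $36,336$; and $63,288$
  \cite{Atl}.
 \item $G=\tw2B_2(2)$, $\ell=2$, $H=P$. The characters in $\Uch^x(G)$ are
  linear, and $f$ is restriction.
 \item $G=\tw2G_2(3)$, $\ell=2$, $H=2^3{:}7{:}3$, $C=C_2\times\mathfrak{A}_4$.
  Characters of degrees $1$ and $7$ go to those of the same degree with the
  same values at all $xy$. The Steinberg character goes to one of degree $3$,
  whose field $\QQ(\sqrt{-7})$ lies in $\QQ_2$.
 \item $G=\tw2F_4(2)$, $\ell=5$, $H=5^2{:}G_8$, $C=C_5\times\tw2B_2(2)$. Here
  $y$ runs over $C_4$. Let $e_1,\dots,e_4$ be the linear characters of $C_4$
  and $e_0=-(e_1+\dots+e_4)$. Up to sign, $\Irr(H)$ gives each $e_i$ twice and
  each $e_i+e_j$, $0\le i<j\le4$, once. By Theorem~\ref{thm:HC}, $\Uch^x(G)$
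  gives each $e_i$ at most twice and each $e_i+e_j$ once. All these characters
  are $\QQ_5$-rational.
\end{itemize}
Theorem~\ref{thm:main} is now proved in all cases.\qed

\end{document}
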